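\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mt}{\widetilde M}
\newcommand{\Wcs}{W^{cs}}
\newcommand{\Wcu}{W^{cu}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Plaque expansivity in dimension three]{Plaque expansivity of center foliations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability of center foliations of partially hyperbolic
diffeomorphisms in closed $3$-manifolds whose fundamental group is not
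virtually solvable. We prove that a dynamically coherent diffeomorphism
whose center foliation comes from a topological Anosov flow is plaque
expansive. By the classification of Fenley and Potrie, this answers a
question of Hirsch, Pugh and Shub for all chain transitive
diffeomorphisms of these manifolds, and shows that their dynamical
coherence survives perturbation. We also describe how a dynamically
coherent diffeomorphism acts on the pieces of the JSJ decomposition.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the stability of the invariant foliations of a
partially hyperbolic diffeomorphism $f$ of a closed $3$-manifold $M$.
Partial hyperbolicity means that $Df$ preserves a dominated splitting
$E^s\oplus E^c\oplus E^u$ into line bundles, with $E^s$ uniformly
contracted and $E^u$ uniformly expanded. The map is {\em dynamically
coherent} if it preserves foliations $\Wcs,\Wcu$ tangent to
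$E^s\oplus E^c$ and $E^c\oplus E^u$. Their intersection is the center
foliation.

A {\em center $\eps$-pseudo-orbit} is a sequence $(x_n)$ such that
$x_{n+1}$ is joined to $f(x_n)$ by a center arc of length at most
$\eps$. The map is {\em plaque expansive} if there is $\eps>0$ with the
following property: whenever $(x_n)_{n\in\ZZ}$ and $(y_n)_{n\in\ZZ}$ are
center $\eps$-pseudo-orbits and $d(x_n,y_n)\le\eps$ for all $n$, the point
$y_0$ lies in the local center leaf of $x_0$. Hirsch, Pugh and Shub
\cite{HPS} proved that a plaque expansive center foliation persists under
$C^1$ perturbations of the map, and asked whether plaque expansivity
always holds.

The model case is the time one map of an Anosov flow. There the center
foliation is smooth, so a jump of size $\eps$ multiplies the distance
between two nearby leaves by a factor close to $1$. This cannot compete
with the expansion of $E^u$. In general the center holonomy is not known
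to be Lipschitz, and at very small scales a jump might undo the
expansion. The known criteria avoid this by an additional hypothesis.
Examples are a $C^1$ center foliation or an isometric action on it
\cite{HPS}, quasi-isometric strong foliations \cite{Ham}, and compact
center leaves of bounded length \cite{Car}. The result closest to ours is
due to Martinchich \cite{Mar}. He proved plaque expansivity for
{\em discretized Anosov flows}, which move each point a bounded amount
along its own center leaf.

In dimension three, chain transitive maps of manifolds with virtually
solvable fundamental group are classified in terms of algebraic models
\cite{Ha-Po}, and we do not consider these manifolds. In a hyperbolic
manifold, every dynamically coherent map has an iterate which is a
discretized Anosov flow \cite{BFFP1}, so \cite{Mar} applies. The toroidal
case is different. There are partially hyperbolic maps which twist along
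tori, or are pseudo-Anosov in the base of a Seifert manifold
\cite{BPP,BGP,BGHP}. Some are dynamically coherent \cite{BPP,Bo-Zh}, and
some are not \cite{BFFP2}. Fenley \cite{Fe3} constructed pseudo-Anosov
flows transverse to $\mathbb R$-covered foliations in atoroidal pieces,
and these were used in \cite{FP1} to obtain further incoherence results.
What remained was to understand the coherent maps in an arbitrary isotopy
class. We prove the following.

\begin{theorem}[Main theorem]\label{thm.main}
Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism of
a closed $3$-manifold whose fundamental group is not virtually solvable.
Suppose that $\Wcs$ and $\Wcu$ are the weak stable and weak unstable
foliations of a topological Anosov flow. Then $f$ is plaque expansive.
\end{theorem}

Neither $f$ nor the flow is assumed to be transitive, and $f$ only needs
to be $C^1$. The hypothesis on the foliations is the form that the
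collapsed Anosov flow property of \cite{BFP} takes for coherent maps: the
collapsing map is then a homeomorphism. Fenley and Potrie
\cite[Theorem A]{FP2} prove that in these manifolds every chain
transitive partially hyperbolic diffeomorphism is a collapsed Anosov flow,
in the strong sense and with unique branching foliations. This gives:

\begin{corollary}\label{cor.transitive}
In a closed $3$-manifold whose fundamental group is not virtually
solvable, every chain transitive, dynamically coherent, partially
hyperbolic diffeomorphism is plaque expansive.
\end{corollary}

This is our only use of the preprint \cite{FP2}. A version of that
classification without chain transitivity is announced there, and it
would remove this assumption from the corollary. Next, the persistence
theorem for plaque expansive foliations (\cite[Theorem 7.1]{HPS},
\cite[Theorem 1]{PSW}) gives:

\begin{corollary}
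Let $f$ be as in the Main theorem or in Corollary \ref{cor.transitive}.
Every diffeomorphism $C^1$ close to $f$ is dynamically coherent and leaf
conjugate to $f$.
\end{corollary}

The first half of the proof is an obstruction to dynamical coherence. In
the setting of the Main theorem it extends the incoherence results of
\cite{BFFP2,FP1} to all the pieces of any JSJ decomposition, with no
$\mathbb R$-covered hypothesis.

\begin{theorem}\label{thm.pieces}
Let $f$ be as in the Main theorem. After passing to a finite cover and an
iterate, the following hold.
\begin{enumerate}
\item In each Seifert piece, $f$ acts on the base as a product of Dehn
twists along disjoint curves.
\item For each atoroidal piece $P$, the lift of $f$ which commutes with
$\pi_1(P)$ fixes every center leaf that is invariant under a non
peripheral element of $\pi_1(P)$.
\end{enumerate}
\end{theorem}

We do not decide which of the maps satisfying these conclusions are
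coherent.

\subsection{Ideas of the proof of the main theorem}

Fix a center pseudo-orbit. The center stable leaves that stay near it for
all positive time form an interval $I$, and we have to show that $I$ is a
single leaf. Partial hyperbolicity pushes away every leaf that is at a
definite distance from the pseudo-orbit. So $I$ is extremely thin, but
this alone says nothing more. We never estimate holonomy at small scales.
Instead we use the topology of the Anosov flow to relate $I$ to leaves at
a definite distance.

We first prove Theorem \ref{thm.pieces}. On a closed center leaf, consider
the point where a given nearby leaf moves away. An orbit of $f$ overtakes
this point, and all of its deck translates. This is impossible if $f$ is
pseudo-Anosov in a Seifert piece, or moves a closed leaf in an atoroidal
piece. The argument is related to the use of coarsely expanding center
rays in \cite{BFFP2,FP1}.

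We then cut the manifold along the JSJ tori and the twisting tori, put in
the position found by Barbot \cite{Bar}. The flow lines trapped in a piece
form an isolated hyperbolic set, and $f$ fixes every flow line in its
nontrivial basic sets. We show that $I$ contains a trapped leaf, and that
the pseudo-orbit ends up near a single basic set. This produces a leaf of
$I$ which contains a closed flow line of bounded length, at bounded
distance from the pseudo-orbit. The corresponding deck transformation
must preserve $I$, and so $I$ is a single leaf.

\section{Anosov flows and lozenges}\label{sec.background}

Let $f$ be as in the Main theorem. If a lift of an iterate of $f$ to a
finite cover is plaque expansive, then so is $f$: take every $N$-th term
of the pseudo-orbits and decrease $\eps$. We will therefore replace $f$ by
an iterate several times. We assume that the three bundles are oriented,
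that $f$ preserves the orientations, and that it expands $E^u$ and
contracts $E^s$ by a factor of at least $3$. We also assume that the JSJ
surfaces are tori, and that each Seifert piece is a circle bundle over an
orientable surface of negative Euler characteristic \cite{AFW}. The other
pieces are hyperbolic.

We work in the universal cover $\mt$, with deck group $\Gamma$. The letter
$F$ denotes a lift of $f$, and $F_*(g)=FgF^{-1}$. Let $\phi$ be the lifted
Anosov flow, parametrized by arc length. An {\em orbit} is an orbit of
$\phi$, that is, a lifted center leaf, and a {\em ray} is a forward half
orbit. The lifted leaves of $\Wcs,\Wcu$ are called {\em $cs$-leaves} and
{\em $cu$-leaves}. An orbit is {\em closed} if it covers a closed orbit in
$M$. Its {\em class} is the generator of its stabilizer which moves it
forward.

We use these standard facts about topological Anosov flows \cite{Ba-Ma}.

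\begin{enumerate}[label=(A\arabic*)]
\item The space of orbits is Hausdorff. The orbits in a leaf form a line.
A leaf meets a transversal to its foliation at most once.
\item A leaf with nontrivial stabilizer contains exactly one closed orbit.
If $\alpha$ is closed with class $a$, then $a$ contracts the line of
orbits in $\Wcu(\alpha)$ to $\alpha$, and $a^{-1}$ does the same in
$\Wcs(\alpha)$. In particular no other $a$-invariant leaf passes near
$\alpha$.
\item The shadowing lemma, the closing lemma and the spectral
decomposition of isolated invariant sets hold. If $g\in\Gamma$ takes the
first point of an orbit segment of length at least $1$ very near its last
point, the segment is shadowed by a closed orbit fixed by $g$. If $g$
preserves the $cs$-leaf or the $cu$-leaf of the segment, then by (A2) the
closed orbit lies in that leaf.
\end{enumerate}

\subsection{The distance to a leaf}

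For a point $x$ and a $cs$-leaf $L$, let $s(x,L)$ be the length of the
strong unstable arc from $x$ to $L$, or $\infty$ if there is no such arc.
It vanishes only if $x\in L$. There is a constant $\Lambda$ such that
\begin{equation}\label{eq.expansion}
3\,s(x,L)\ \le\ s(Fx,FL)\ \le\ \Lambda\, s(x,L).
\end{equation}
Fix $\eta>0$ much smaller than the scales of local product structure and
of expansivity of $\phi$. Continuity of holonomy, compactness of $M$ and
the Anosov property give the following.

\begin{enumerate}[label=(S\arabic*)]
\item Given $D,\delta>0$ there is $\delta'>0$ such that
$s(x,L)\le\delta'$ implies $s(y,L)\le\delta$ for all $y$ within distance
$D$ of $x$ in $\Wcs(x)$, and for all $y$ in the backward orbit of $x$.
\item Given $\delta>0$ there is $D$ such that, if $s(\phi_tx,L)\le\eta$
for all $t\le D$, then $s(x,L)\le\delta$.
\item If $L$ meets $\Wcu(x)$, then $s(\phi_tx,L)\to0$ as $t\to-\infty$.
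\end{enumerate}
By (S2), along an orbit not in $L$ the function $s(\cdot,L)$ exceeds
$\eta$ somewhere. By (S1) there is a uniform $\eta_0>0$ such that it
stays larger than $\eta_0$ from then on.

\subsection{Lozenges}

A {\em lozenge} is an open quadrilateral in the orbit space with two
opposite vertices, its {\em corners}, and two ideal vertices. Its sides
are a half $cs$-leaf and a half $cu$-leaf from each corner. Every
$cu$-leaf which enters a lozenge crosses both $cs$-sides. We need four
results of Barbot and Fenley. They use that the foliations are orientable
and that the flow is not a suspension.

\begin{enumerate}[label=(L\arabic*)]
\item \cite{Fe1} If $g\ne1$ fixes an orbit, the orbits fixed by $g$ are
the vertices of a tree $\cT(g)$ whose edges are lozenges. Each quadrant at
a vertex contains at most one of these lozenges, and no $g$-invariant leaf
enters them. The element $g$ moves the two corners of a lozenge in
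opposite directions.
\item \cite{Fe2} If no power of $g$ lies in a $\ZZ^2$ subgroup of
$\Gamma$, there is a bound on the number of $g$-invariant leaves of one
foliation that meet a single leaf of the other. (This follows from the
finiteness of the set of non separated leaves modulo $\Gamma$.)
\item \cite{Bar,Ba-Fe} Let $A\cong\ZZ^2$ be a subgroup of $\Gamma$. The
elements of $A$ which fix an orbit form one or two maximal cyclic
subgroups, the {\em periodic directions}. For each of them $A$ has an axis
in the corresponding tree, called a {\em string} of lozenges. A string is
realized by a properly embedded, $A$-invariant plane $\Sigma\subset\mt$
with $\Sigma/A$ a torus. This plane is the union of the corners and of one
strip for each lozenge. The strip is transverse to the flow and meets each
orbit of the lozenge exactly once.
\item \cite[Theorem F]{Ba-Fe} If the fiber of a Seifert piece $P$ fixes an
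orbit, then every element of $\pi_1(P)$ which fixes an orbit is peripheral
in $P$. (Powers of the fiber count as peripheral.)
\end{enumerate}
By (L1), a deck transformation or a lift of $f$ which commutes with $g$
acts on $\cT(g)$ without inversions. It preserves the orientations, so if
it fixes one vertex then it fixes all of them.

\section{The action on the Seifert pieces}

The next lemma is the source of both parts of Theorem \ref{thm.pieces}.
It depends on the fact that distinct $cs$-leaves are disjoint.

\begin{lemma}\label{lem.overtake}
Let $\alpha$ be a closed orbit with class $a$, and let $F$ be any lift of
$f$. There are $C>0$, $x\in\alpha$ and points $z_n\in F^n\alpha$, $n\ge0$,
with $d(Fz_n,z_{n+1})\le C$ and with the following property. For every
$k\ge1$ there is $n$ such that
$$d\bigl(F^nx,\ F^n_*(a^k)\,z_n\bigr)\le C.$$
\end{lemma}

\begin{proof}
Fix a $cs$-leaf $L\ne\Wcs(\alpha)$ which meets $\Wcu(\alpha)$. By (S2) and
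(S3) there is a first point $z_n$ of $F^n\alpha$ at which
$s(\cdot,F^nL)=\eta$. By \eqref{eq.expansion}, $Fz_n$ comes after
$z_{n+1}$. By (S2) there is $D$ such that
$s(\phi_{-t}z_n,F^nL)\le\eta/2\Lambda$ for all $t\ge D$. Hence $z_{n+1}$
comes after $F(\phi_{-D}z_n)$. So the center arc from $z_{n+1}$ to $Fz_n$
has length bounded by a constant $C$.

Let $x=z_0$ and $z^k_n=F^n_*(a^k)z_n$. The $z^k_n$ are the points that the
same construction associates with the leaf $a^kL$, and they satisfy the
same bound. The point $x$ comes before $z^k_0$. Since $x\notin a^kL$, we
have $s(F^nx,F^na^kL)\to\infty$, so $F^nx$ comes after $z^k_n$ for large
$n$. At the first such $n$, the point $F^nx$ lies between $z^k_n$ and
$Fz^k_{n-1}$.
\end{proof}

The map $f$ is homotopic to a homeomorphism which preserves the JSJ
decomposition and the Seifert fibrations \cite{AFW}. After an iterate it
preserves each piece and the orientation of each fiber. So it induces a
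mapping class of each base.

\begin{proposition}\label{prop.nopA}
These mapping classes have no pseudo-Anosov components.
\end{proposition}

\begin{proof}
Let $H$ be the group of a Seifert piece and $h$ its fiber. Choose $F$ with
$F_*H=H$ and $F_*h=h$.

Suppose first that $h$ fixes an orbit. Then $H$ and $F$ act on $\cT(h)$.
The stabilizer in $H$ of a vertex is cyclic and contains $h$, so it is
$\langle h\rangle$. Hence $H/\langle h\rangle$ acts freely on the tree.
The quotient of the minimal invariant subtree is a finite graph, on which
$F$ acts. Therefore the mapping class has finite order.

Suppose now that $h$ fixes no orbit, and that there is a pseudo-Anosov
component. Take its invariant measured lamination whose transverse
measure is expanded \cite{Th}, and the preimage of this lamination in the
Seifert piece. Let $Y$ be the $\mathbb R$-tree dual to the lift of this
preimage to $\mt$. The group $\Gamma$ acts on $Y$ by isometries. After an
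iterate, $F$ induces a similarity $\psi$ of $Y$ with ratio $\kappa>1$,
such that $\psi g=F_*(g)\psi$. Choose a continuous equivariant map
$p:\mt\to Y$. Since $M$ is compact, $p$ is coarsely Lipschitz and
$d(pFy,\psi py)$ is bounded.

Let $g\in H$ project to a non peripheral curve in the pseudo-Anosov
subsurface. By (L3) some element $g^ih^j$ fixes an orbit $\alpha$, and
$i\ne0$. So the class $a$ of $\alpha$ has positive translation length in
$Y$. Apply Lemma \ref{lem.overtake}. The sequences $u_n=\psi^{-n}p(F^nx)$
and $w_n=\psi^{-n}p(z_n)$ are bounded, because their $n$-th steps are
$O(\kappa^{-n})$. For every $k$ there is $n$ such that $d(u_n,a^kw_n)$ is
bounded independently of $k$. This contradicts the positive translation
length.
\end{proof}

So an iterate of $f$ acts on each base as a product of Dehn twists along
disjoint curves. Cut $M$ along the JSJ tori and the vertical tori over
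these curves. From now on a {\em piece} is a component of the result. Let
$\cJ$ be the Bass--Serre tree of this decomposition. It is a single vertex
if there are no tori. Write $H_v$ and $A_e$ for the stabilizers of
vertices and edges. An element of $\Gamma$ is {\em peripheral} if a
nontrivial power of it fixes an edge.

After an iterate, every vertex $v$ is fixed by some lift $F$, which can be
chosen as follows. If the piece is hyperbolic, $F$ commutes with $H_v$, by
Mostow rigidity. If the piece is Seifert with fiber $h$, then
\begin{equation}\label{eq.shear}
F_*(g)=g\,h^{\chi(g)}\qquad(g\in H_v)
\end{equation}
for a homomorphism $\chi:H_v\to\ZZ$ with $\chi(h)=0$.

\section{Walls and trapped orbits}

For each edge $e$ of $\cJ$ choose, equivariantly, a string $\cC_e$ for
$A_e$ and a plane $\Sigma_e$ as in (L3). We call $\Sigma_e$ a {\em wall}.
It is at bounded distance from the corresponding lifted torus, so its two
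sides correspond to the two sides of $e$. An orbit crosses $\Sigma_e$ at
most once, and it does so exactly when it lies in a lozenge of $\cC_e$.
Each $A_e$ has at most two strings. So after an iterate we have
$F\cC_e=\cC_{F_*e}$ for all $F$ and $e$. We do not need different walls to
be disjoint.

\begin{lemma}\label{lem.walls}
There are $\rho,D_1>0$ such that the following hold.
\begin{enumerate}
\item If an orbit has a half orbit within distance $\rho$ of $\Sigma_e$,
then it does not cross $\Sigma_e$. If the whole orbit is within distance
$\rho$ of $\Sigma_e$, then it is a corner.
\item Let the orbit of $y$ lie in a lozenge of $\cC_e$, and suppose that
$s(y,L)>\eta/2$ for the two $cs$-leaves $L$ containing its sides. Then
$\phi_ty$ is past the crossing with $\Sigma_e$ for all $t\ge D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Outside a small neighborhood of the corners, an orbit which comes very
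near $\Sigma_e$ crosses it close by. This happens at most once. So a half
orbit which stays very near $\Sigma_e$ is eventually in the neighborhood
of one corner, and is asymptotic to it. By (L1) the leaves of a corner do
not enter the lozenges of the string, so there is no crossing. If the
whole orbit stays near $\Sigma_e$, it then stays near one corner, and it
equals that corner by expansivity.

(2) It suffices to find $D_1$ such that, for every point $q$ of a strip
and every $t\ge D_1$, the point $\phi_{-t}q$ is within $\eta/2$ of one of
the two leaves. Near the corners this holds by (S1). The rest of the strip
is compact modulo its stabilizer, and there it holds by (S3) and (S1).
\end{proof}

Let $\alpha$ be a closed orbit whose class $a$ is not peripheral. We call
$\alpha$ {\em non peripheral}. Either $a$ translates an axis in $\cJ$, or
it fixes exactly one vertex. Let $\alpha^+,\alpha^-$ be the attracting and
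repelling ends of the axis in the first case, and both equal to the fixed
vertex in the second. For any edge $e$, the walls $a^k\Sigma_e$ are
distinct and locally finite. So the rays of $\alpha$ go infinitely far
from $\Sigma_e$, on the side of $\alpha^+$. The same holds for every ray
in $\Wcs(\alpha)$. Likewise, backward half orbits in $\Wcu(\alpha)$ end up
on the side of $\alpha^-$. Hence, for non peripheral $\alpha_1,\alpha_2$:
\begin{equation}\label{eq.cross}
\text{an orbit in }\Wcu(\alpha_1)\cap\Wcs(\alpha_2)\text{ crosses }
\Sigma_e\iff e\text{ separates }\alpha_1^-\text{ from }\alpha_2^+.
\end{equation}

A basic set is {\em nontrivial} if it is not a single closed orbit.

\begin{lemma}\label{lem.nonperipheral}
Every nontrivial basic set, in $M$ or in a cover $\mt/H_v$, contains a non
peripheral closed orbit. The $cs$-leaves of non peripheral closed orbits
are dense in $\mt$, and so are their $cu$-leaves.
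\end{lemma}

\begin{proof}
Take two closed orbits over the basic set which pass through a common
small box and lie in different $cs$-leaves. Let $g_1,g_2$ be high powers
of their classes. By shadowing, each positive word in $g_1,g_2$ fixes an
orbit over the basic set, passing near the box. The orbits obtained from
$g_1g_2$ and $g_2g_1$ are distinct, so $g_1g_2\ne g_2g_1$ by (A2).

Suppose that $g_1$, $g_2$ and $g_1g_2$ are all peripheral. Then $g_1,g_2$
fix a common vertex of $\cJ$. They are parabolic elements with distinct
fixed points, either in the Kleinian group of the piece or in the Fuchsian
group of its base. So $g_1^ng_2^n$ is loxodromic for large $n$, and it is
not peripheral.

For the second statement, the attractors of the flow in $M$ are nontrivial
basic sets. The union of their basins is dense, and the weak stable leaf
of any closed orbit in an attractor is dense in its basin. For
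$cu$-leaves, use the repellers.
\end{proof}

For a vertex $v$, let $X_v$ be the intersection of the closed sides facing
$v$ of the walls $\Sigma_e$, over all edges $e$ at $v$. If there are no
edges, $X_v=\mt$. The set $X_v$ lies in a bounded neighborhood of the
lifted piece, so $X_v/H_v$ is compact. Let $K_v\subset X_v/H_v$ be the
projection of the union of the orbits contained in $X_v$.

An orbit which stays within $\rho$ of $X_v$ is contained in $X_v$. Indeed,
if it had a point strictly beyond a wall $\Sigma_e$, then either it would
cross $\Sigma_e$ and have a half orbit within $\rho$ of it, or it would
lie entirely within $\rho$ of $\Sigma_e$ without being a corner. Lemma
\ref{lem.walls}(1) excludes both. So $K_v$ is an isolated invariant set.

Consequently $K_v$ has finitely many basic sets. They are partially
ordered: $B'\succeq B$ if $B'=B$ or a chain of orbits in $K_v$ leads from
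$B'$ to $B$. We also write $B$ for the preimage of a basic set in $\mt$.
Every ray in $X_v$ is asymptotic to an orbit of one basic set, which we
call its {\em end}. By compactness and the absence of cycles, for every
small $\delta_0>0$ there is $D_0$ such that:

\begin{enumerate}[label=(B\arabic*)]
\item Every ray in $X_v$ comes within $\delta_0$ of a basic set in time at
most $D_0$.
\item If a ray in $X_v$ with end $B$ comes within $\delta_0$ of $B'$, then
$B'\succeq B$. If moreover $B'=B$ is a closed orbit, the ray is asymptotic
to the lift of $B$ that it comes near.
\end{enumerate}
It follows from (B2) that:
\begin{enumerate}[label=(B3)]
\item If rays in $X_v$ with end $B'$ converge to a ray with end $B''$,
then $B''\succeq B'$.
\end{enumerate}
We fix $\delta_0$ so small that, by (S1), a $cs$-leaf passing within
$3\delta_0$ of a point $y$ satisfies $s\le\eta/2$ along the whole backward
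orbit of $y$.

\section{The action on the trapped orbits}

\begin{proposition}\label{prop.hyperbolic}
Let $v$ be the vertex of a hyperbolic piece, and let $F$ be the lift
commuting with $H_v$. Then $F$ fixes every closed orbit whose class is a
non peripheral element of $H_v$.
\end{proposition}

\begin{proof}
Let $\alpha$ be such an orbit, with class $a$, and suppose that
$F\alpha\ne\alpha$. Then $F$ fixes no vertex of $\cT(a)$. So the path in
$\cT(a)$ from $\alpha$ to $F^n\alpha$ has at least $n$ edges. At each
interior vertex of this path, the two lozenges lie in different quadrants.
Hence the $cs$-leaf or the $cu$-leaf of that vertex separates $\alpha$
from $F^n\alpha$. A curve from $\alpha$ to $F^n\alpha$ therefore crosses
at least $(n-1)/2$ $a$-invariant leaves of one of the two foliations. No
power of $a$ lies in a $\ZZ^2$ subgroup, so by (L2) a short curve crosses
a bounded number of these leaves. Thus there is $c>0$ such that, for large
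$n$,
\begin{equation}\label{eq.escape}
d(\alpha,F^n\alpha)\ge cn.
\end{equation}

Every $F^n\alpha$ has class $a$, so by \eqref{eq.cross} and the discussion
before it, $F^n\alpha\subset X_v$. The map $F$ moves the points of $X_v$ a
bounded distance, as it commutes with $H_v$. So the sequences $F^nx$ and
$z_n$ of Lemma \ref{lem.overtake} lie in $X_v$ and have bounded steps.

Let $H_v$ act on $\mathbb H^3$ by the holonomy of the hyperbolic
structure, and choose a continuous equivariant map
$\pi:X_v\to\mathbb H^3$. The group $H_v$ acts cocompactly on the
complement of a family of horoballs. The path metric of this complement is
at most a constant times $e^{d/2}$, where $d$ is the hyperbolic distance.
Hence
$$d(y,y')\le C'e^{d(\pi y,\pi y')/2}\qquad(y,y'\in X_v).$$
The axis of $a$ is at bounded distance from $\pi(\alpha)$. By
\eqref{eq.escape}, the distance from $\pi(F^n\alpha)$ to the axis is at
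least $2\log n-C''$.

Let $\theta:X_v\to\mathbb R$ be $\pi$ followed by the orthogonal
projection to the axis. Then $\theta(ay)=\theta(y)+\ell$ with $\ell\ne0$.
At distance $r$ from the axis the projection contracts by a factor
$O(e^{-r})$. So the $n$-th steps of $\theta(F^nx)$ and $\theta(z_n)$ are
$O(n^{-2})$, and both sequences are bounded. But Lemma \ref{lem.overtake}
gives, for every $k$, an $n$ such that
$|\theta(F^nx)-\theta(z_n)-k\ell|$ is bounded independently of $k$. This
is a contradiction.
\end{proof}

Propositions \ref{prop.nopA} and \ref{prop.hyperbolic} prove Theorem
\ref{thm.pieces}.

\begin{proposition}\label{prop.fixed}
After replacing $f$ by an iterate, the following holds. For every vertex
$v$ and every nontrivial basic set $B$ of $K_v$, there is a lift of $f$
which commutes with $H_v$ and fixes every orbit of $B$.
\end{proposition}

\begin{proof}
There are finitely many pairs $(v,B)$ modulo $\Gamma$, so we treat one. By
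Lemma \ref{lem.nonperipheral} there is a closed orbit $\alpha$ in $B$ with
non peripheral class $a\in H_v$. We first find a lift which commutes with
$H_v$ and fixes $\alpha$. In a hyperbolic piece this is Proposition
\ref{prop.hyperbolic}.

Suppose that the piece is Seifert with fiber $h$. If $h$ fixed an orbit,
the JSJ piece would not have been subdivided, by the proof of Proposition
\ref{prop.nopA}, and $\alpha$ would contradict (L4). So $h$ fixes no
orbit. Take $F$ as in \eqref{eq.shear}, and let
$g\in H_v\setminus\langle h\rangle$. The group $\langle g,h\rangle$ is
invariant under $F_*$, which permutes its periodic directions. There are
one or two of these, and neither contains $h$. A nontrivial shear has no
finite orbit on directions other than that of $h$, so $\chi(g)=0$. Hence
$F$ commutes with $H_v$. Now $h$ acts freely on $\cT(a)$, and $F$ acts on
the axis of $h$ by a translation. So $h^jF^N$ fixes a vertex for some
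$N\ge1$ and some $j$, and therefore it fixes $\alpha$. Replace $f$ by
$f^N$ and $F$ by $h^jF^N$.

In both cases let $Z$ be the union of the orbits of $B$ fixed by $F$. It
is nonempty, $H_v$-invariant, and closed by (A1). Let $\gamma$ be a closed
orbit of $B$, with class $g$, which passes near an orbit $o\subset Z$. The
orbits
$$g^k\Wcs(o)\cap g^{-k}\Wcu(o)$$
are fixed by $F$, and they converge to $\gamma$ by (A2). So
$\gamma\subset Z$. Closed orbits are dense in $B$, so $Z$ is open in $B$.
A basic set in $\mt/H_v$ is connected, hence $Z=B$.
\end{proof}

All the lifts of $f$ which fix $v$ induce the same homeomorphism $f_v$ of
$\mt/H_v$. After one last iterate, each trivial basic set of $K_v$ which
is periodic under $f_v$ is invariant under $f_v$.

\begin{lemma}\label{lem.ends}
Let $F$ fix $v$, and let $o$ be an orbit such that $F^no$ has a ray in
$X_v$ for every $n\ge0$. Then these rays all have the same end, and this
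basic set is invariant under $f_v$.
\end{lemma}

\begin{proof}
In $\mt/H_v$, the map $f_v$ takes the forward limit set of $F^no$ to that
of $F^{n+1}o$. If one of these sets lies in a nontrivial basic set, it is
$f_v$-invariant by Proposition \ref{prop.fixed}, so they all coincide.
Otherwise they are trivial basic sets. There are finitely many of these,
so they are periodic under $f_v$, hence invariant.
\end{proof}

\section{Proof of the main theorem}

Let $(x_n)_{n\ge0}$ be a center $\eps$-pseudo-orbit of a lift $F$. Define
compact intervals of $cs$-leaves by
$$I_n=\{L:\ s(x_n,F^nL)\le\eta\},\qquad I=\bigcap_{n\ge0}I_n.$$
If $F$ is replaced by another lift $F'$, we replace $x_n$ by its deck
translate $F'^nF^{-n}x_n$. This does not change the intervals.

\begin{lemma}\label{lem.thin}
Given $\delta>0$, the following holds if $\eps$ is small enough. We have
$I_{n+1}\subset I_n$, and $s(x_n,F^nL)<\delta$ for all $L\in I$ and
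$n\ge0$.
\end{lemma}

\begin{proof}
There is $\eps_0>0$ such that $s(x,L)\le\eta$ implies
$s(\phi_tx,L)\le2\eta$ for $|t|\le\eps_0$. If $L\in I_{n+1}$, then
$s(Fx_n,F^{n+1}L)\le2\eta$, so $L\in I_n$ by \eqref{eq.expansion}. Next
choose $N$ with $3^N\delta>2\eta$. For small $\eps$, the center distance
between $x_{n+N}$ and $F^Nx_n$ is at most $\eps_0$. So
$s(x_n,F^nL)\ge\delta$ implies $L\notin I_{n+N}$.
\end{proof}

From now on {\em bounded} means bounded independently of $\eps$ and of the
pseudo-orbit. We choose $\delta<\eta/2$ small in terms of these bounds,
and then $\eps$ by Lemma \ref{lem.thin}. The meaning of ``large $n$'' may
depend on the pseudo-orbit. For $S\in I$, let $y_n(S)$ be the point where
$F^nS$ meets the strong unstable leaf of $x_n$. It is within $\delta$ of
$x_n$.

\begin{lemma}\label{lem.periodic}
Given $D$, the following holds if $\delta$ is small enough. Suppose that
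$S\in I$ is fixed by $F$ and contains a closed orbit $\gamma$ of period at
most $D$. Suppose that $y_n(S)$ is within distance $D$ of $\gamma$ in $S$
for all large $n$. Then $I=\{S\}$.
\end{lemma}

\begin{proof}
The class $g$ of $\gamma$ commutes with $F$. For large $n$, the points
$g^{\pm1}y_n$ are within distance $3D$ of $y_n=y_n(S)$ in $S$. Let
$L\in I$. Then $s(y_n,F^nL)<2\delta$, so by (S1)
$$s(y_n,F^ng^{\pm1}L)=s(g^{\mp1}y_n,F^nL)\le\eta/2.$$
Thus $g^{\pm1}L\in I_n$ for large $n$, and $g^{\pm1}L\in I$ because the
$I_n$ are nested. So $gI=I$, and the endpoints of $I$ are $g$-invariant
leaves. Their images under $F^n$ are also $g$-invariant, and by (S1) they
pass near $\gamma$. By (A2) they are equal to $S$.
\end{proof}

\begin{proposition}\label{prop.key}
Suppose that $x_0$ lies on an orbit
$o\subset\Wcu(\alpha_1)\cap\Wcs(\alpha_2)$, where $\alpha_1,\alpha_2$ are
non peripheral closed orbits. If $\eps$ is small enough, then $I$ is a
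single leaf.
\end{proposition}

\begin{proof}
Suppose that $I$ is not a single leaf. Let $U=\Wcu(\alpha_1)$. We identify
a $cs$-leaf which meets $U$ with its orbit in $U$. Then $I$ is an interval
of orbits of $U$ containing $o$.

\medskip\noindent
{\bf Step 1. The interval $I$ contains an orbit trapped in a piece.}

By \eqref{eq.cross}, $o$ crosses the walls of the edges in the path of
$\cJ$ from $\alpha_1^-$ to $\alpha_2^+$. So it lies in one lozenge for
each such edge. Let $a_i$ be the class of $\alpha_i$. If $\alpha_1^-$ is
an end of $\cJ$, the lozenges far in the past are images under large
powers of $a_1^{-1}$ of lozenges containing $\alpha_1$. By (A2) they
contain $I$. If $\alpha_2^+$ is an end, the lozenges far in the future are
images under large powers of $a_2$ of lozenges containing $\alpha_2$.
Their $cs$-sides converge to $\Wcs(\alpha_2)$, so they do not contain $I$.
Hence there is a vertex $v$ of the path with two properties:
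\begin{itemize}
\item the lozenge $C$ of the incoming edge, if there is one, contains $I$;
\item the lozenge of the outgoing edge, if there is one, does not contain
$I$.
\end{itemize}
If there is no incoming edge, let $C$ be the whole orbit space.

Call an edge at $v$ an {\em exit} if it does not lead towards
$\alpha_1^-$. An {\em exit lozenge} is a lozenge in the string of an exit.
Every orbit of $U$ starts on the side of $v$ of each exit wall. Distinct
exit lozenges meet $U$ in disjoint open sets. Indeed, by Lemma
\ref{lem.nonperipheral} an overlap would contain an orbit in the $cs$-leaf
of a non peripheral closed orbit. By \eqref{eq.cross} that orbit cannot
cross two exit walls, and no orbit crosses a wall twice.

Let $\Theta$ be the set of orbits in $C\cap U$ which lie in no exit
lozenge. It is closed in $C\cap U$. An exit lozenge containing $I$ would
contain $o$, so it would be the lozenge of the outgoing edge. This was
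excluded. Since $I$ is connected, $I\cap\Theta\ne\emptyset$.

Choose $F$ fixing $v$. It preserves the family of strings, and
$(F\alpha_1)^-=F_*(\alpha_1^-)$. So $F^n\Theta$ is obtained from $F^nU$
and $F^nC$ in the same way that $\Theta$ is obtained from $U$ and $C$.
An orbit of $F^n\Theta$ is thus in $X_v$ once it has crossed the incoming
wall, or for all time if there is no incoming wall. By Lemma
\ref{lem.ends} each orbit of $\Theta$ has an end, which is also the end of
its forward images.

There is a converse:
\begin{equation}\label{eq.converse}
\text{if a $cs$-leaf contains a ray of $X_v$ and meets $F^n(C\cap U)$,
it belongs to $F^n\Theta$.}
\end{equation}
Otherwise its orbit in $F^nU$ crosses an exit wall. It then stays beyond
that wall while its distance to $X_v$ tends to $0$. This contradicts Lemma
\ref{lem.walls}(1).

The $cs$-sides of $C$ are not in $I$, so they are not in $I_n$ for large
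$n$. For such $n$ we have $I_n\subset C\cap U$. Also, by Lemma
\ref{lem.walls}(2),
\begin{equation}\label{eq.ray}
\phi_t\bigl(y_n(S)\bigr)\in X_v\qquad
\text{for all }S\in I\cap\Theta\text{ and }t\ge D_1.
\end{equation}

\medskip\noindent
{\bf Step 2. The pseudo-orbit sees only one basic set.}

Let $B$ be maximal for $\succeq$ among the ends of the orbits of
$I\cap\Theta$. Let $S\in I\cap\Theta$ be any leaf with end $B$. We claim
that for large $n$ the ray \eqref{eq.ray} comes within $\delta_0$ of no
basic set other than $B$.

Suppose that it comes within $\delta_0$ of $B'\ne B$ for infinitely many
$n$. Then $B'\succeq B$ by (B2). For each such $n$ there is a $cs$-leaf
$L_n$ of an orbit of $B'$ with $s(y_n(S),L_n)\le\eta/2$, by the choice of
$\delta_0$. So $F^{-n}L_n\in I_n$. By \eqref{eq.converse} this leaf is in
$\Theta$, and its end is $B'$. A limit of these leaves lies in
$I\cap\Theta$, and by (B3) its end $B''$ satisfies $B''\succeq B'$. This
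contradicts the maximality of $B$, and proves the claim.

Together with (B1), the claim gives:
\begin{equation}\label{eq.near}
\text{for large $n$, the ray from $y_n(S)$ comes within $\delta_0$ of $B$
in bounded time.}
\end{equation}

Suppose that $B$ is a closed orbit. Then $S$ contains a lift $\gamma$ of
it. By Lemma \ref{lem.ends} we can choose $F$ fixing $v$ and $\gamma$. By
\eqref{eq.near} and (B2), the point $y_n(S)$ is at bounded distance from
$\gamma$ in $S$ for large $n$. There are finitely many basic sets modulo
$\Gamma$, so the period of $\gamma$ is bounded. Lemma \ref{lem.periodic}
gives a contradiction.

\medskip\noindent
{\bf Step 3. A nontrivial basic set accumulates on an endpoint of $I$.}

We may now assume that $B$ is nontrivial. Choose $F$ as in Proposition
\ref{prop.fixed}. A {\em $B$-leaf} is the $cs$-leaf of an orbit of $B$.
The set of $B$-leaves is $H_v$-invariant, and $F$ fixes each of them.

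No local stable leaf of a nontrivial basic set is isolated. So there is
$\delta_1>0$ such that every point of $B$ has a $B$-leaf at distance
between $\delta_1$ and $\delta_0$ along its strong unstable leaf. Take a
point of $B$ given by \eqref{eq.near}. Either its own $cs$-leaf or this
second $B$-leaf is at a definite distance from the ray. Flow back to
$y_n(S)$ and use (S1). We obtain a uniform $\delta_2>0$ and, for each
large $n$, a $B$-leaf $S_n$ with
$$\delta_2\le s(y_n(S),S_n)\le\eta/2.$$
We may assume that $2\delta<\delta_2$. Since $F^nS_n=S_n$, Lemma
\ref{lem.thin} shows that $S_n\in I_n\setminus I$. So a subsequence of the
$S_n$ converges to an endpoint of $I$. By \eqref{eq.converse}, (B3) and
the maximality of $B$, this endpoint is in $\Theta$ and has end $B$.

From now on $S$ denotes this endpoint, and $y_n=y_n(S)$. Thus $S$ is a
$B$-leaf which satisfies \eqref{eq.ray} and \eqref{eq.near}, and it is a
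limit of $B$-leaves which are not in $I$. The point $y_n$ lies on the
orbit $o_n=F^n(S\cap U)$ of $S$. The sequence $(o_n)$ is monotone in the
line of orbits of $S$, so it either escapes or converges. In each case we
will verify the hypotheses of Lemma \ref{lem.periodic}.

\medskip\noindent
{\bf Step 4. The case where $o_n$ escapes in $S$.}

Say that $o_n$ escapes to the right, for the orientation of $E^s$. The
orbits of $B$ in $S$ are fixed by $F$, so they all lie to the left of
$o_0$. Let $\gamma$ be the rightmost one.

The set $B/H_v$ is compact. So every segment of $\gamma$ of some bounded
length contains points $p,q$, at time distance at least $1$, with $gp$
very near $q$ for some $g\in H_v$. The leaves $\Wcu(g\gamma)$ and
$\Wcu(g^{-1}\gamma)$ meet $S$ near $q$ and $p$ respectively. By the local
product structure of $B$, they do so in orbits of $B$. These two orbits
are on opposite sides of $\gamma$, unless both are equal to $\gamma$.
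Since $\gamma$ is rightmost, $g$ preserves $\Wcu(\gamma)$. By (A3), the
closed orbit of $\Wcu(\gamma)$ has bounded period and passes very near
$p$. The point $p$ can be taken arbitrarily late on $\gamma$, so by (S2)
this closed orbit is $\gamma$ itself.

By \eqref{eq.near}, for large $n$ the ray from $y_n$ passes within
$\delta_0$ of a point of $B$ in bounded time. The $cu$-leaf of that point
meets $S$ nearby in an orbit of $B$. This orbit is equal to $\gamma$ or
lies to its left, while $o_n$ lies to its right. So $\gamma$ passes
nearby as well, and $y_n$ is at bounded distance from $\gamma$ in $S$.
Lemma \ref{lem.periodic} gives a contradiction.

\medskip\noindent
{\bf Step 5. The case where $o_n$ converges in $S$.}

Choose points $p_n\in o_n$ converging to a point $p\in S$, and write
$y_n=\phi_{t_n}p_n$. We first show that $t_n\to+\infty$. Fix $D>0$. By
(S1), if $S'\notin I$ is a $B$-leaf close enough to $S$, then
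$s(\phi_tp_n,S')\le\eta/2$ for all $t\le D$ and all large $n$. On the
other hand $S'\notin I_n$ for large $n$, and $F^nS'=S'$, so
$s(y_n,S')>\eta/2$. Hence $t_n>D$ for large $n$.

Let $L\ne S$ be any $cs$-leaf. Then $s(\phi_tp,L)>\eta$ for some $t$, and
the same holds at $\phi_tp_n$ for large $n$. Since $t_n\to+\infty$, it
follows that
\begin{equation}\label{eq.far}
s(\cdot,L)>\eta_0\quad\text{on the whole ray from $y_n$, for large $n$.}
\end{equation}
If $L\in I$ were a $B$-leaf other than $S$, we would have
$s(y_n,L)=s(y_n,F^nL)<2\delta$. We may assume that $2\delta<\eta_0$, so
this contradicts \eqref{eq.far}. Therefore $S$ is the only $B$-leaf in
$I$.

Now apply \eqref{eq.far} to a leaf $L\in I\setminus\{S\}$ so close to $S$
that it meets the $cu$-leaves of the $p_n$ for large $n$. Along the ray
from $y_n$, the strong unstable arcs of length $\eta_0$ on the side of $I$
meet only leaves between $S$ and $L$. So they meet no $B$-leaf other than
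$S$.

By \eqref{eq.ray} and the compactness of $X_v/H_v$, this ray contains,
within bounded time of $y_n$, points $q,q'$ at time distance at least $1$
such that $d(gq,q')$ is much smaller than $\eta_0$, for some $g\in H_v$.
The $B$-leaves $gS$ and $g^{-1}S$ pass very near $q'$ and $q$
respectively. They are on opposite sides of $S$, unless both are equal to
$S$. By the previous paragraph $gS=S$. By (A3), the closed orbit of $S$
has bounded period and passes near $q$. So $y_n$ is at bounded distance
from it in $S$, for all large $n$. Lemma \ref{lem.periodic} gives a
contradiction.

This exhausts the cases, and the proposition is proved.
\end{proof}

\begin{proof}[Proof of the Main theorem]
Take two center $\eps$-pseudo-orbits in $M$ which stay within distance
$\eps$ of each other. Lift them to pseudo-orbits $(x_n)$, $(x'_n)$ of one
lift $F$ which also stay within distance $\eps$. Suppose that the leaves
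$L=\Wcs(x_0)$ and $L'=\Wcs(x'_0)$ are distinct. Both $F^nL$ and $F^nL'$
pass within $\eps$ of $x_n$ for all $n\ge0$.

By Lemma \ref{lem.nonperipheral} there are non peripheral closed orbits
$\alpha_1,\alpha_2$ such that $\Wcu(\alpha_1)$ passes very near $x_0$ and
$\Wcs(\alpha_2)$ lies between $L$ and $L'$. Let $o$ be the orbit in which
these two leaves meet.

Given a small $\delta'>0$, the following holds if $\eps$ is small enough:
when a point is at strong stable distance at most $\delta'/3$ from a
$cu$-leaf, a center jump of size $\eps$ leaves it at strong stable
distance at most $\delta'$. Since $F$ contracts strong stable arcs by a
factor of $3$, induction shows that $F^n\Wcu(\alpha_1)$ passes within
$\delta'$ of $x_n$ for all $n\ge0$. The leaf $F^n\Wcs(\alpha_2)$ lies
between $F^nL$ and $F^nL'$. Hence $F^no$ contains a point $x''_n$ near
$x_n$.

By (A1), the sequence $(x''_n)$ is a center $\eps'$-pseudo-orbit, where
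$\eps'\to0$ as $\eps$ and $\delta'$ tend to $0$. Its interval $I$ contains
both $L$ and $L'$. For small $\eps$ this contradicts Proposition
\ref{prop.key}. So $x'_0\in\Wcs(x_0)$.

The map $f^{-1}$ satisfies the hypotheses of the theorem with the reversed
flow. The same argument, applied to negative times, gives
$x'_0\in\Wcu(x_0)$. By (A1), $x'_0$ lies in the local center leaf of
$x_0$. Therefore $f$ is plaque expansive.
\end{proof}

\begin{thebibliography}{BFFP2}

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton,
{\em $3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[Bar]{Bar} T. Barbot, {\em Mise en position optimale de tores par
rapport \`a un flot d'Anosov}, Comment. Math. Helv. {\bf 70} (1995)
113--160.

\bibitem[Ba-Fe]{Ba-Fe} T. Barbot and S. Fenley, {\em Pseudo-Anosov flows
in toroidal manifolds}, Geom. Topol. {\bf 17} (2013) 1877--1954.

\bibitem[BFFP1]{BFFP1} T. Barthelm\'e, S. Fenley, S. Frankel and
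R. Potrie, {\em Partially hyperbolic diffeomorphisms homotopic to the
identity in dimension 3, Part I: The dynamically coherent case},
arXiv:1908.06227.

\bibitem[BFFP2]{BFFP2} T. Barthelm\'e, S. Fenley, S. Frankel and
R. Potrie, {\em Dynamical incoherence for a large class of partially
hyperbolic diffeomorphisms}, arXiv:2002.10315.

\bibitem[BFP]{BFP} T. Barthelm\'e, S. Fenley and R. Potrie,
{\em Collapsed Anosov flows and self orbit equivalences}, Comment. Math.
Helv. {\bf 98} (2023), arXiv:2008.06547.

\bibitem[Ba-Ma]{Ba-Ma} T. Barthelm\'e and K. Mann, {\em Pseudo-Anosov
flows: a plane approach}, arXiv:2509.15375.

\bibitem[BGHP]{BGHP} C. Bonatti, A. Gogolev, A. Hammerlindl and R. Potrie,
{\em Anomalous partially hyperbolic diffeomorphisms III: abundance and
incoherence}, Geom. Topol. {\bf 24} (2020).

\bibitem[BGP]{BGP} C. Bonatti, A. Gogolev and R. Potrie, {\em Anomalous
partially hyperbolic diffeomorphisms II: stably ergodic examples}, Invent.
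Math. {\bf 206} (2016).

\bibitem[BPP]{BPP} C. Bonatti, K. Parwani and R. Potrie, {\em Anomalous
partially hyperbolic diffeomorphisms I: dynamically coherent examples},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 49} (2016).

\bibitem[Bo-Zh]{Bo-Zh} C. Bonatti and J. Zhang, {\em Transverse foliations
on the torus $\mathbb T^2$ and partially hyperbolic diffeomorphisms on
$3$-manifolds}, Comment. Math. Helv. {\bf 92} (2017).

\bibitem[Car]{Car} P. Carrasco, {\em Compact dynamical foliations},
Ergodic Theory Dynam. Systems {\bf 35} (2015).

\bibitem[Fe1]{Fe1} S. Fenley, {\em Quasigeodesic Anosov flows and
homotopic properties of flow lines}, J. Differential Geom. {\bf 41} (1995)
479--514.

\bibitem[Fe2]{Fe2} S. Fenley, {\em The structure of branching in Anosov
flows of $3$-manifolds}, Comment. Math. Helv. {\bf 73} (1998) 259--297.

\bibitem[Fe3]{Fe3} S. Fenley, {\em $\mathbb R$-covered foliations and
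transverse pseudo-Anosov flows in atoroidal pieces}, arXiv:2101.10984.

\bibitem[FP1]{FP1} S. Fenley and R. Potrie, {\em Partial hyperbolicity and
pseudo-Anosov dynamics}, arXiv:2102.02156.

\bibitem[FP2]{FP2} S. Fenley and R. Potrie, {\em Partially hyperbolic
diffeomorphisms, ergodicity, and transverse foliations in dimension 3},
arXiv:2510.15176.

\bibitem[Ham]{Ham} A. Hammerlindl, {\em Quasi-isometry and plaque
expansiveness}, Canad. Math. Bull. {\bf 54} (2011).

\bibitem[Ha-Po]{Ha-Po} A. Hammerlindl and R. Potrie, {\em Partial
hyperbolicity and classification: a survey}, Ergodic Theory Dynam. Systems
{\bf 38} (2018).

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, {\em Invariant
manifolds}, Lecture Notes in Math. {\bf 583}, Springer, 1977.

\bibitem[Mar]{Mar} S. Martinchich, {\em Global stability of discretized
Anosov flows}, J. Mod. Dyn. {\bf 19} (2023).

\bibitem[PSW]{PSW} C. Pugh, M. Shub and A. Wilkinson, {\em H\"older
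foliations, revisited}, J. Mod. Dyn. {\bf 6} (2012).

\bibitem[Th]{Th} W. Thurston, {\em On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. {\bf 19} (1988)
417--431.

\end{thebibliography}
\end{document}
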